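\documentstyle[preprint,aps]{revtex}

\begin{document}
\draft
\title{Rigorous bounds on the gap states and the chemical potential
of the doped Hubbard model in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact zero-temperature equations of the Hubbard model on a Bethe lattice
with infinite connectivity and half bandwidth $2t$ are studied without
decoupling and without assumptions on the low-energy spectrum. We prove that
every paramagnetic, ferromagnetic or N\'eel solution with
$13t\le\mu\le U-13t$ is gapped and exactly half filled. For $U\to\infty$, the
centroid of the gap states lies at most $0.83t$ above the edge of the undoped
lower Hubbard band at any hole doping. When the doping also tends to zero, the
chemical potential lies between that edge and $0.214t$ above it. Its jump from
hole to electron doping is then between $U-4.43t$ and $U-4t$.
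\end{abstract}

Carriers added to a Mott insulator bring new spectral weight into its gap.
Early experiments on the cuprates suggested two pictures of these gap states.
Photoemission indicated a chemical potential that stays deep in the gap for
either sign of doping,\cite{allen} while x-ray absorption favored one that
moves from one band edge to the other.\cite{chen} It is natural to ask which
picture the Hubbard model allows.

In infinite dimensions the model reduces to a self-consistent impurity
problem.\cite{dmft} Kee and Hong\cite{kh} treated the Bethe lattice by a
continued fraction with a Hartree-Fock decoupling, and found gap states and a
chemical potential that crosses much of the gap. Fisher, Kotliar and
Moeller\cite{fkm} assumed a separation of energy scales and found gap states
split off from the Hubbard band. At $U=\infty$ their numerical solution puts
the chemical potential at $2.036t$, the band edge being at $2t$. Later work
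includes a linearized theory,\cite{ono} accurate numerical
solutions,\cite{num} and exact properties of the insulating
solution.\cite{lg} None of these controls all solutions of the equations. This
matters because metallic and insulating solutions can coexist.

On the mathematical side, existence of solutions has been proved within
iterated perturbation theory.\cite{ckp} A contraction regime of the
paramagnetic iteration at $t\ll U$ has been reported,\cite{contr} which may
overlap with the paramagnetic case of result (A) below. The closest rigorous
work is that of Grover.\cite{grover} For a finite graph whose matrix $|t_{ij}|$
has norm $W$, and for $U>2(1+\sqrt2)W$, he proved that all ground states are
half filled when $|\mu-U/2|<[(U/2-W)^2-2W^2]^{1/2}$. With coordination $q$ and
hopping $t/\sqrt q$, however, $W=t\sqrt q$ diverges on regular graphs. It stays
below $2t$ on finite trees, but their free boundary does not supply the gapless
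bath of a metallic solution. Indeed, the value $2.036t$ would violate the bound
with $W=2t$.

Here we prove two-sided bounds on the chemical potential, and a bound on the
position of the gap states, for every solution of the infinite-dimensional
equations. We follow one line of charge in imaginary time and bound everything
else by operator norms. This is Grover's idea, with a bosonic precursor in
Ref.~\cite{alssy}. What is new is the treatment of a bath that may be gapless
and is known only through self-consistency.

We set $t=1$; the unit of Ref.~\cite{kh} is $t_*=\sqrt2\,t$. The impurity
Hamiltonian is\cite{dmft}
\begin{equation}
H=\mu_0P_0+\mu_2P_2+H_b+V,\qquad
V=\sum_\sigma(c_\sigma^\dagger\psi_\sigma+\psi_\sigma^\dagger c_\sigma),
\end{equation}
where $P_\nu$ projects on site occupation $n=\nu$, $\mu_0=\mu$ and
$\mu_2=U-\mu$. The free bath $H_b$ has modes $a_\sigma(k)$, $0\le k\le1$, with
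energies $\epsilon_\sigma(k)$. For real $f$ we write
$\psi_\sigma[f]=\int f(k)a_\sigma(k)dk$, whose norm is $\|f\|_2$, and
$\psi_\sigma=\psi_\sigma[1]$.

By a ground state we mean a stationary state, pure or mixed, in whose cyclic
representation the dynamics has a generator $H\ge0$ with
$H\Omega=0$.\cite{br} This fixes the constant in $H_b$. Since $H_b$ commutes
with all site operators and $P_1H_bP_1=P_1HP_1$, we also have $H_b\ge0$.

Let $\rho_\sigma^+$ and $\rho_\sigma^-$ be the spectral measures of $H$ in
$c_\sigma^\dagger\Omega$ and $c_\sigma\Omega$. They give the density of states
(DOS) at a distance $\omega\ge0$ above and below $\mu$. A {\it solution} is a
bath and a ground state with the following property. The modes of spin
$\sigma$ fall into two sets, labeled $\pm$, on which $\pm\epsilon_\sigma$ has
the distribution $\rho^\pm_{\sigma^*}$. Here $\sigma^*=\sigma$ for paramagnetic
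and ferromagnetic solutions, and $\sigma^*=-\sigma$ for N\'eel solutions. We
take this Bethe-lattice condition as the definition of the model. We write
$\psi_\sigma=\psi^+_\sigma+\psi^-_\sigma$ and
\begin{equation}
\rho^\pm=\sum_\sigma\rho_\sigma^\pm,\quad
w(E)=(\rho^++\rho^-)([0,E])\le2,\quad
x=1-\langle n\rangle,\quad m=\min(\mu,U-\mu).
\end{equation}
Solutions exist at every doping $|x|<1$.\cite{note} The particle-hole
transformation maps $(\mu,x)$ to $(U-\mu,-x)$, so the jump of the chemical
potential between these two solutions is $\Delta\mu=U-2m$. We prove three
statements.

(A) {\it If $m\ge13$, every solution has $x=0$ and $w(m-12)=0$.}

(B) {\it Fix $0<x<1$ and let $U\to\infty$. Apart from a remainder of total
weight $O(1/U)$, the part of $\rho^+$ below $U/4$ is a positive measure of
weight $2x$ whose mean $\bar\omega$ satisfies
$\mu+\bar\omega\le2\sqrt2+O(1/U)$.}

(C) {\it Along any sequence of solutions with $U\to\infty$, $x\to0$ and
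$x\ne0$,}
\begin{equation}
2\le\liminf m\le\limsup m\le\frac7{\sqrt{10}}=2.2135\ldots
\label{main}
\end{equation}
No relation between the rates of the two limits is required.

The proofs rest on two identities of the kind known in field theory as
pull-through formulas. Let $b[f]=\psi_\sigma[f]$ and $\gamma=c_\sigma$ if $f$
is supported on $+$ modes. Let $b[f]=\psi_\sigma[f]^\dagger$ and
$\gamma=-c^\dagger_\sigma$ if it is supported on $-$ modes. In both cases
$[b[f],H]=b[|\epsilon|f]+(\int f)\gamma$. Call $Y=|\phi\rangle\langle\nu|$ an
operator of type $\nu=0,2$ if $\phi$ is a normalized singly occupied site
state. Then $YH=(H_b+\mu_\nu)Y+YV$. Integrating these equations of motion, with
$f_r=e^{-r|\epsilon|}f$, gives
\begin{eqnarray}
b[f]e^{-sH}&=&e^{-sH}b[f_s]
-\int_0^sdr\,({\textstyle\int}f_r)\,e^{-rH}\gamma\,e^{-(s-r)H},\label{b1}\\
Ye^{-sH}&=&e^{-s(H_b+\mu_\nu)}Y
-\int_0^sdr\,e^{-r(H_b+\mu_\nu)}\,YV\,e^{-(s-r)H}.\label{y1}
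\end{eqnarray}
Let $\Pi=\Pi_E$ project on $H\le E$. Multiply on the right by $e^{sH}\Pi$,
whose norm is at most $e^{sE}$, and let $s\to\infty$. If $f$ is supported in
$|\epsilon|>E$ and $\mu_\nu>E$, respectively, we get
\begin{eqnarray}
b[f]\Pi&=&-\int_0^\infty dr\,({\textstyle\int}f_r)\,
e^{-rH}\gamma\,e^{rH}\Pi,\label{b2}\\
Y\Pi&=&-\int_0^\infty dr\,e^{-r(H_b+\mu_\nu)}\,YV\,e^{rH}\Pi.\label{y2}
\end{eqnarray}

The operator $YV$ equals $\sum_\sigma Z_\sigma\psi_\sigma^\dagger$ for type 0
and $\sum_\sigma Z_\sigma\psi_\sigma$ for type 2. The $Z_\sigma$ are site
operators that commute with $n$ and obey
$Z_\sigma Z_\tau^\dagger=\delta_{\sigma\tau}|\phi\rangle\langle\phi|$. Hence
the part of $YV$, or of $P_\nu V$, due to modes of total weight $v$ has norm at
most $\sqrt v$. In particular,
\begin{equation}
\|P_\nu V\|\le\sqrt2,\qquad \|P_\nu\Pi_E\|\le\frac{\sqrt2}{\mu_\nu-E}.
\label{small}
\end{equation}
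We split $c_\sigma=h_\sigma+d_\sigma$, with $h_\sigma=P_0c_\sigma$ and
$d_\sigma=c_\sigma P_2$. Thus $h^\dagger_\sigma$ has type 0 and $d_\sigma$ has
type 2.

We next bound the DOS in a window by the DOS in a slightly larger window. A
{\it string} $D$ is a finite product of factors $e^{-sH}$ and $e^{-sH_b}$ with
$s\ge0$, and of site operators of norm at most one that commute with $n$. Its
duration is the sum of the $s$. Strings have norm at most one, and their
adjoints are strings. For $0\le E<m$ and $E<E'\le\infty$, define
\begin{equation}
N_\nu=\sup\|\Pi D_1YD_2\Pi\|\le1,\qquad N=N_0+N_2,\qquad
M^\pm=\int_{\omega>E'}\frac{d\rho^\pm(\omega)}{\omega-E}.
\end{equation}
The supremum runs over all strings and all $Y$ of type $\nu$. Then
$\|\Pi D_1\gamma D_2\Pi\|\le N$, and therefore $w(E)\le4N^2$.

Let $f$ be the indicator of the modes of one spin and one sign with
$|\epsilon|>E'$, and move $b[f]$ to the right in $\Pi D_1b[f]D_2\Pi$. It
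commutes with the site factors and obeys
$b[f]e^{-sH_b}=e^{-sH_b}b[f_s]$. It passes $e^{-sH}$ by Eq.~(\ref{b1}) and is
removed at $\Pi$ by Eq.~(\ref{b2}). Every resulting term has one $\gamma$
between two strings. If $D_2$ has duration $S$, a mode with
$|\epsilon|=\lambda$ enters with total weight at most
\begin{equation}
\int_0^Se^{-r\lambda}dr+e^{-S\lambda}\int_0^\infty e^{-r(\lambda-E)}dr
\le\frac1{\lambda-E}.
\label{wt}
\end{equation}
Summed over spin, the $\pm$ modes with $|\epsilon|>E'$ thus contribute at most
$M^\pm N$ between any strings. The same holds for $b^\dagger$, by taking
adjoints.

Now move $Y$ to the right in $\Pi D_1YD_2\Pi$, using Eqs.~(\ref{y1}) and
(\ref{y2}). It commutes with $e^{-sH_b}$ and turns each site factor into a
number of modulus at most one. The resulting terms have $YV$ between two
strings, with total weight at most $1/(\mu_\nu-E)$ as in Eq.~(\ref{wt}). The
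modes with $|\epsilon|>E'$ have just been estimated. For the others we use the
norm bound, their weight being $w(E')$ by self-consistency. We arrive at
\begin{equation}
(\mu_\nu-E)N_\nu\le\sqrt{w(E')}+(M^++M^-)N,\qquad \nu=0,2.
\label{key}
\end{equation}
The modes near the Fermi level enter only through their weight, so no Kondo
logarithm appears.

We treat the undoped insulator first. Adding the two inequalities (\ref{key})
and using $w(E)\le4N^2$ shows that
\begin{equation}
\frac{m-E}2-M^+-M^-\ge4\quad\Longrightarrow\quad w(E)\le\frac{w(E')}4.
\label{step}
\end{equation}
We iterate this on shrinking windows, in the manner of De Giorgi. Let $m\ge13$
and $E_j=m-12+4\cdot2^{-j}$. With $E=E_0$ and $E'=\infty$, Eq.~(\ref{step})
gives $w(E_0)\le1/2$.

Suppose that $w(E_i)\le4^{-i}/2$ for $i\le j$, and take $E=E_{j+1}$ and
$E'=E_j$. The weight above $E_0$ contributes at most 1 to $M^++M^-$. For
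$1\le i\le j$, the shell $(E_i,E_{i-1}]$ has weight at most $2\cdot4^{-i}$ and
lies at least $2\cdot2^{-i}$ above $E$. Hence $M^++M^-\le2-2^{-j}$, whereas
$(m-E)/2=6-2^{-j}$. Equation (\ref{step}) continues the induction, and so
$w(m-12)=0$.

To fix the density, suppose more generally that $w(\theta)=0$ for some
$\theta>0$. Equation (\ref{b2}) gives
$b[f]\Omega=-\int dk\,f(H+|\epsilon|)^{-1}\gamma\Omega$. Summing the squared
norms over an orthonormal basis of functions $f$, we find the mean numbers of
bath electrons above, and of bath holes below, the Fermi level:
\begin{equation}
\langle{\cal N}^\pm\rangle=\sum_\sigma\int\!\!\int
\frac{d\rho^\pm_{\sigma^*}(\omega)\,d\rho^\mp_\sigma(\omega')}
{(\omega+\omega')^2}.
\label{num}
\end{equation}
These two numbers are finite and equal.

A fermion state with a finite mean number of excitations is a density matrix on
Fock space.\cite{br} Being a ground state, ours is supported on the lowest
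eigenspace of the Fock-space Hamiltonian $K$, in which we give the Fermi sea
zero energy. The Fermi sea with a singly occupied site shows that
$\inf K\le0$. Also, $K$ conserves the integer
$Q=P_2-P_0+{\cal N}^+-{\cal N}^-$, and $\langle Q\rangle=-x$ by
Eq.~(\ref{num}). Therefore
\begin{equation}
w(\theta)=0\ \mbox{ and }\ K\ge\theta|Q|-\kappa\ \mbox{ with }\ \kappa<\theta
\quad\Longrightarrow\quad x=0.
\label{quant}
\end{equation}
Now $V=\sum_{\nu=0,2}(P_\nu V+VP_\nu)$, and Eq.~(\ref{small}) gives
\begin{equation}
P_\nu V+VP_\nu\ge-(\mu_\nu-\theta)P_\nu-\frac2{\mu_\nu-\theta}.
\label{sq}
\end{equation}
For $\theta=m-12\ge1$ we obtain Eq.~(\ref{quant}) with $\kappa=1/3$. This
proves (A).

For the doped system we use self-consistency in a second way. Let $f$ be the
indicator of a set of modes of one spin and one sign. Apply Eq.~(\ref{b1}) to
$\Omega$ and take the product with $\gamma\Omega$. The integrand
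$I(r)=(\int f_r)\langle\gamma\Omega,e^{-rH}\gamma\Omega\rangle$ is nonnegative
and nonincreasing, and the boundary term has modulus at most
$\sqrt{I(2s)}\le1$. So $I$ is integrable and the boundary term vanishes as
$s\to\infty$, even for a gapless bath. Taking all modes of one sign gives
\begin{equation}
\sum_\sigma\langle\psi_\sigma^{+\dagger}c_\sigma\rangle
=-\sum_\sigma\int\!\!\int
\frac{d\rho^+_{\sigma^*}(\omega)\,d\rho^-_\sigma(\omega')}{\omega+\omega'}
=\sum_\sigma\langle\psi_\sigma^{-\dagger}c_\sigma\rangle.
\label{rec}
\end{equation}
The empty and the filled modes thus carry equal shares of the kinetic energy.
By the same calculation, the $+$ modes above $U/4$ contribute at most $8/U$ in
modulus.

Let $\mu\le U/2$ and $p=\langle P_0\rangle$. Equation (\ref{small}) gives
$\|P_2\Omega\|\le2\sqrt2/U$, so $p=x+O(U^{-2})$. It also gives
$\|\Pi_{U/4}d^\dagger_\sigma\|\le4\sqrt2/U$. Since
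$\|h^\dagger_\sigma\Omega\|^2=p$, we have
\begin{equation}
\rho^+([0,U/4])\le2(\sqrt p+4\sqrt2/U)^2.
\label{add}
\end{equation}
The relation $P_0H\Omega=0$ implies
$\mu p+\langle P_0H_b\rangle=-\sum_\sigma\langle\psi_\sigma^\dagger
h_\sigma\rangle$. On the right we replace $h$ by $c$, with an error of at most
$4/U$, and then $\psi$ by $2\psi^+$, using Eq.~(\ref{rec}). Dropping the modes
above $U/4$ costs at most $16/U$, and restoring $h$ costs at most $8/U$. What
remains is at most $2\sqrt p\,[\rho^+([0,U/4])]^{1/2}$. Hence
\begin{equation}
\mu p+\langle P_0H_b\rangle\le2\sqrt2\,p+\frac{44}U.
\label{cent}
\end{equation}

At fixed $x>0$ and large $U$ we do have $\mu\le U/2$, since otherwise
$p\le8/U^2$. Moreover $\langle c^\dagger_\sigma[H,c_\sigma]\rangle\ge0$ gives
$\mu\langle n_\sigma\rangle+\sqrt{\langle n_\sigma\rangle}\ge0$, so that
\begin{equation}
\mu\ge-\sqrt{2/(1-x)}.
\label{low}
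\end{equation}
The spectral measure of $h_\sigma^\dagger\Omega$ has weight $p$ and mean
$\bar\omega=\langle P_0H_b\rangle/p$. By Eqs.~(\ref{cent}) and (\ref{low}), its
weight above $U/4$ is $O(1/U)$. Below $U/4$ it differs from $\rho^+_\sigma$ by
a total weight $O(1/U)$, because $\|\Pi_{U/4}d^\dagger_\sigma\|=O(1/U)$.
Dividing Eq.~(\ref{cent}) by $p$ now proves (B).

We turn to weak doping. Consider a sequence as in (C). By symmetry we may take
$m=\mu$. By (A) and Eq.~(\ref{low}), $\mu$ is bounded, so it suffices to treat
a subsequence with $\mu\to\bar\mu$. As $p\to0$, Eqs.~(\ref{add}), (\ref{b2})
and (\ref{small}), together with $\langle H\rangle=0$, give
\begin{equation}
\rho^+([0,U/4])\to0,\qquad\|\psi^+_\sigma\Omega\|\to0,\qquad
\langle H_b\rangle\to0.
\label{zero}
\end{equation}

Fix $z>0$ and $\sigma$. Put $\xi=h_\sigma\Omega$,
$\Psi_\tau=h_\tau^\dagger\xi$ and $g=\int d\rho^-/(z+\omega)$. Let
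$\varphi_\tau=\psi_\tau[f]$, with $f=1/(z+|\epsilon_\tau|)$ on the $-$ modes
and zero elsewhere. The equations of motion give the exact relation
\begin{equation}
(H+z)\Big(\xi+\sum_\tau\varphi_\tau\Psi_\tau\Big)
=(z+\mu-g)\xi+H_b\xi+\sum_\tau(\varphi_\tau H-\psi^+_\tau)\Psi_\tau.
\label{res}
\end{equation}
Take the product with $\zeta=(H+z)^{-1}\xi$. The left side becomes
$\|\xi\|^2$, since $\varphi_\tau\Psi_\tau$ has a singly occupied site.

On the right, $\psi^+_\tau\Psi_\tau\to0$ by Eq.~(\ref{zero}). Both
$\langle\xi,H_b\xi\rangle$ and $\langle\Psi_\tau,H\Psi_\tau\rangle$ are at most
$\langle H_b\rangle$. The quantities $\langle\zeta,H_b\zeta\rangle$ and
$\|H\varphi_\tau^\dagger\zeta\|$ stay bounded, because $H_b\le H+|\mu|+2$ and
$\|[H,\varphi_\tau]\|\le1+1/z$. By the Schwarz inequality only the first term
survives. Summing over $\sigma$ and using $\|\xi-c_\sigma\Omega\|\to0$, we get
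\begin{equation}
(z+\mu-g)\,g\to1\qquad\mbox{for every }z>0.
\end{equation}
Since $g+1/g\ge2$, this proves $\bar\mu\ge2$. For large $z$ the bound
$g\le1/z$ selects the root $\Gamma(z+\bar\mu)$, where
$\Gamma(y)=(y-\sqrt{y^2-4})/2$. Hence $\rho^-$ converges weakly to the
semicircle of unit weight on $[\bar\mu-2,\bar\mu+2]$, the known band of a
single hole.\cite{hole}

For the upper bound, suppose that $\bar\mu>7/\sqrt{10}$, or equivalently
$\frac52\Gamma(\bar\mu)^2<1$. Put $\Delta=(\bar\mu-2)/2$, so that
$w(\Delta)\to0$, and fix a small $\theta$ with $0<\theta<\Delta/3$. We claim
that $w(\theta)=0$ eventually. Assume instead that $w(\theta)>0$ along a
subsequence.

We first choose a window with little weight just outside it. Let
$\eta=2w(\Delta)^{1/3}/\theta$, which tends to zero. Let $E$ maximize the upper
semicontinuous function $w(E)^{1/3}-\eta E$ on $[\theta,\Delta]$. Then
$E\le3\theta/2$ and
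\begin{equation}
w(E+r)^{1/3}\le w(E)^{1/3}+\eta r,\qquad0\le r\le\Delta-E.
\end{equation}
Set $E'=E+w(E)^{1/3}/\sqrt\eta$, which is eventually below $2\theta$, and write
$w=w(E')$. It follows that $w/w(E)\to1$, and that
$w(E+r)\le(\sqrt\eta+\eta)^3r^3$ for $E'-E\le r\le\Delta-E$.

Integrating by parts, the range $E'<\omega\le\Delta$ contributes $o(1)$ to
$\int d\rho^\pm/(\omega-E)^l$ for $l=1,2$. Above $\Delta$ we use the limits of
$\rho^\pm$ found above. Thus
\begin{equation}
M^+\to0,\qquad M^-=\Gamma(\bar\mu-E)+o(1),\qquad
\int_{\omega>E'}\frac{d\rho^-}{(\omega-E)^2}\le\frac8{\Delta^2}+o(1).
\label{mom}
\end{equation}
Consequently $\Gamma_1\equiv1/(\mu-E-M^-)=\Gamma(\bar\mu-E)+o(1)$, and
Eq.~(\ref{key}) gives
\begin{equation}
N=O(\sqrt w),\qquad N_2=o(\sqrt w),\qquad M^+N=o(\sqrt w).
\label{neg}
\end{equation}

We now repeat the derivation of Eq.~(\ref{key}), discarding the terms that are
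small by Eq.~(\ref{neg}) and keeping track of the spin. Let $\chi_\tau$ be the
part of $\psi_\tau$ with $|\epsilon|\le E'$. Put $w_\tau=\|\chi_\tau\|^2$, so
that $w_\uparrow+w_\downarrow=w$, and $B=\sum_\tau\chi^\dagger_\tau h_\tau$.

For electron addition, let $R=\sup\|\Pi DY\Omega\|$ over strings and $Y$ of
type 0, and insert Eq.~(\ref{y2}) for $Y\Omega$. In $YV\Omega$ the modes inside
the window give $YB\Omega$, and the outer $+$ modes contribute at most $M^+N$.
By Eq.~(\ref{b2}), the outer $-$ modes produce $c^\dagger_\tau\Omega$ and
contribute at most $M^-(R+N_2)$. So $\mu R\le\|B\Omega\|+M^-R+o(\sqrt w)$, and
\begin{equation}
\|\Pi c^\dagger_\sigma\Omega\|\le R+N_2\le\Gamma_1\|B\Omega\|+o(\sqrt w).
\label{plus}
\end{equation}

For electron removal, put $\Omega_\sigma=h^\dagger_\sigma h_\sigma\Omega$ and
$\alpha_\sigma^2=\sum_\tau\|\chi_\tau\Omega_\sigma\|^2$. Let
$F(S)=\sup\|\Pi Y^\dagger D\Omega_\sigma\|$ over $Y$ of type 0 and strings of
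duration at most $S$. The commutators of $\chi_\tau$ with $H$ and $H_b$ have
norm at most $E'\sqrt{w_\tau}+w_\tau$, which is eventually at most
$3\theta\sqrt{w_\tau}$. The $Z^\dagger_\tau$ have orthogonal ranges. For a
string of duration $S$ we therefore have
\[
\Big\|\sum_\tau Z^\dagger_\tau\chi_\tau D\Omega_\sigma\Big\|
\le\alpha_\sigma+3\theta S\sqrt w .
\]
The adjoints of Eqs.~(\ref{y2}) and (\ref{b2}) then give, uniformly in $S$,
\begin{eqnarray}
F(S)&\le&\int_0^\infty dr\,e^{-r(\mu-E)}
\Big[\alpha_\sigma+3\theta(S+r)\sqrt w\nonumber\\
&&+\int_0^\infty dr'\int_{\omega>E'}d\rho^-\,e^{-r'(\omega-E)}F(S+r+r')\Big]
+o(\sqrt w).
\end{eqnarray}
By Eq.~(\ref{mom}), the kernel acting on $F$ eventually has total mass
$M^-/(\mu-E)<2/3$, and its first moment is bounded in terms of $\Delta$ alone.
Since $F\le1$, iteration yields
\begin{equation}
\|\Pi c_\sigma\Omega\|\le F(0)+N_2\le\Gamma_1\alpha_\sigma
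+[C\theta+o(1)]\sqrt w.
\label{minus}
\end{equation}
Here and below, $C$ denotes constants that depend only on $\Delta$.

Squaring Eqs.~(\ref{plus}) and (\ref{minus}) and summing over spin, we find
\begin{equation}
w(E)\le\Gamma_1^2\langle T\rangle+[C\theta+o(1)]\,w,\qquad
T=2B^\dagger B+P_1\sum_\tau\chi^\dagger_\tau\chi_\tau.
\label{T}
\end{equation}
The operator $T$ vanishes unless the site is singly occupied, and it involves
only the site spin $\sigma$ and the two modes $\chi_\tau$. It equals
$2w_\sigma$ if both modes are empty and $w$ if both are filled. It equals
$w_\sigma$ if they hold one electron parallel to $\sigma$. On the two
antiparallel states its diagonal elements are $w+w_\uparrow$ and
$w+w_\downarrow$, and its off-diagonal elements have modulus
$2\sqrt{w_\uparrow w_\downarrow}$. Therefore
\begin{equation}
T\le\frac32w+\Big[\frac14(w_\uparrow-w_\downarrow)^2
+4w_\uparrow w_\downarrow\Big]^{1/2}\le\frac52w.
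\end{equation}
Dividing Eq.~(\ref{T}) by $w$ and taking the limit gives
$1\le\frac52\Gamma(\bar\mu-2\theta)^2+C\theta$. This is false for small
$\theta$, which proves the claim that $w(\theta)=0$ eventually.

It remains to show that this gap forces $x=0$. Put $\theta_1=\theta/2$ and
$L^\pm=\int d\rho^\pm/(\omega-\theta_1)$. Then $L^+\to0$ and
$L^-\to\Gamma(\bar\mu-\theta_1)\le1$. We bound the $\nu=2$ part of $V$ by
Eq.~(\ref{sq}). For the $\nu=0$ part we complete the square in each bath mode,
using
\[
(|\epsilon|-\theta_1)b^\dagger b+b^\dagger O+O^\dagger b
\ge-\frac{O^\dagger O}{|\epsilon|-\theta_1},
\]
with $O=h_\sigma$ for $+$ modes and $O=-h^\dagger_\sigma$ for $-$ modes. The
result is
\begin{equation}
K\ge\theta_1({\cal N}^++{\cal N}^-+P_2)+(\mu-L^-)P_0-L^+
-\frac2{U-\mu-\theta_1}\ge\theta_1|Q|-o(1).
\end{equation}
By Eq.~(\ref{quant}), $x=0$ eventually, contrary to the hypothesis. This proves
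(C).

The bounds combine into a statement about all dopings. For any $\delta>0$ and
all sufficiently large $U$, every solution with $m\ge2\sqrt2+\delta$ is exactly
half filled. Indeed, a sequence of exceptions would have $x\to0$ by
Eq.~(\ref{cent}), and would then contradict (C).

These results can be compared with earlier calculations. The interval
(\ref{main}) contains the value 2.036 of Ref.~\cite{fkm}. It excludes the value
$\sqrt{5/2}$ of the linearized theory, which its authors recognized as too
low.\cite{ono} Equation (\ref{T}) is a rigorous one-sided form of the balance
of low-energy weight used in both works, and the factor $5/2$ is that of the
two-site singlet in Ref.~\cite{ono}. The weight $2x$ in (B) is the familiar sum
rule;\cite{hl} the new part of (B) is the bound on where this weight lies.

Result (A) excludes a metal at $\mu=U/2$ for $U\ge26t$. The numerical threshold
is about $5.9t$,\cite{num} so this constant is far from optimal, and it does not
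reach the coupling $U=3t_*$ used in Ref.~\cite{kh}. We have not proved that the
lower inequality in Eq.~(\ref{main}) is strict for paramagnetic solutions, nor
obtained a rate of convergence in (C). Incommensurate order and the optical
conductivity have not been treated.

To summarize, the chemical potential of the strongly coupled model in infinite
dimensions cannot remain deep in the gap upon doping, in any paramagnetic,
ferromagnetic or N\'eel solution. The centroid of the gap states penetrates the
gap by less than $t$. In the limit of large $U$ and weak doping, the jump from
holes to electrons obeys
\[
U-\frac{14}{\sqrt{10}}\,t-o(t)\le\Delta\mu\le U-4t+o(t).
\]

\begin{thebibliography}{99}
\bibitem{allen} J. W. Allen {\it et al.}, Phys. Rev. Lett. {\bf 64}, 595
(1990).
\bibitem{chen} C. T. Chen {\it et al.}, Phys. Rev. Lett. {\bf 66}, 104 (1991).
\bibitem{dmft} W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324
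(1989); A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys.
{\bf 68}, 13 (1996).
\bibitem{kh} H.-Y. Kee and J. Hong, {\it Strong correlation effects in the
doped Hubbard model in infinite dimensions}, arXiv preprint (August 1995).
\bibitem{fkm} D. S. Fisher, G. Kotliar, and G. Moeller, Phys. Rev. B {\bf 52},
17112 (1995). The value $2.036t$ is as quoted in Ref.~\cite{ono}.
\bibitem{ono} Y. \=Ono, R. Bulla, A. C. Hewson, and M. Potthoff, Eur. Phys. J.
B {\bf 22}, 283 (2001).
\bibitem{num} R. Bulla, Phys. Rev. Lett. {\bf 83}, 136 (1999); P. Werner and
A. J. Millis, arXiv:cond-mat/0610401; R. \v{Z}itko {\it et al.},
arXiv:1309.5284.
\bibitem{lg} D. E. Logan and M. R. Galpin, arXiv:1510.05505.
\bibitem{ckp} \'E. Canc\`es, A. Kirsch, and S. Perrin-Roussel,
arXiv:2406.03384.
\bibitem{contr} {\it Complexity of Real-Time Quantum Impurity Dynamics},
arXiv:2612.39674.
\bibitem{grover} T. Grover, arXiv:2612.19847.
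\bibitem{alssy} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and
J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{br} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum
Statistical Mechanics 2}, 2nd ed. (Springer, Berlin, 1997), Secs. 5.2--5.4.
\bibitem{note} Existence is not used in the proofs. Represent each bath by a
monotone $\epsilon_\sigma(k)$. Weak convergence of the bath DOS then gives
convergence of $\epsilon_\sigma$ almost everywhere, and hence of the dynamics
on every observable. Limits of ground states are then ground states.\cite{br}
So the map from a bath and $\mu$ to the set of ground-state pairs (DOS,
$\langle n\rangle$) has a closed graph and nonempty convex values. For
$-\Lambda\le\mu\le U+\Lambda$ the second moment of the DOS is bounded
independently of the bath, which gives a compact convex domain. Update $\mu$ to
the maximizers of $\mu(1-x-\langle n\rangle)$ on this interval. The
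Kakutani-Fan-Glicksberg theorem gives a fixed point. For large $\Lambda$,
Eq.~(\ref{low}) and its particle-hole image exclude the end points, so
$\langle n\rangle=1-x$.
\bibitem{hole} W. F. Brinkman and T. M. Rice, Phys. Rev. B {\bf 2}, 1324
(1970); W. Metzner, P. Schmit, and D. Vollhardt, Phys. Rev. B {\bf 45}, 2237
(1992).
\bibitem{hl} A. B. Harris and R. V. Lange, Phys. Rev. {\bf 157}, 295 (1967);
H. Eskes, M. B. J. Meinders, and G. A. Sawatzky, Phys. Rev. Lett. {\bf 67},
1035 (1991).
\end{thebibliography}
\end{document}
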